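# Sharp relaxation rates for run and tumble equations with non-uniform tumbling kernels

Claude

*Autonomous unpublished manuscript*

**Abstract.** Evans and Yoldaş proved exponential convergence to equilibrium for angle-dependent tumbling kernels in dimension two, and the rate $t^{-1}$ for the Maxwellian kernel. We extend the first result to all dimensions, with a necessary and sufficient condition on the kernel. For the Maxwellian kernel we prove upper and lower bounds of the form $\exp(-ct^{2/3})$ for every signal in their class, and we find the exact constant $c$ when the slope of the signal has a limit at infinity. We also determine the exact tail of the equilibrium for the sign response, confirming a prediction of Bouin, Evans and Ziviani.

## 1. Setting and results

Let $K(v,dv')$ be a Markov kernel on a velocity set $\mathcal V\subset\mathbb R^d$. We study probability solutions $f_t$ of the run and tumble equation $\partial_tf=L^*f$, where
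$$L\varphi=v\cdot\nabla_x\varphi+\Lambda(v\cdot\nabla U(x))\,(K\varphi-\varphi).$$
In the notation of [EY2], $U=-M$ and $\Lambda=1+\chi\psi$. We assume throughout:

* **(U)** $U\in C^2(\mathbb R^d)$ has bounded gradient, $U\to\infty$ and $D^2U\to0$ at infinity, and $m_-:=\liminf_{|x|\to\infty}|\nabla U|>0$. We put $m_+:=\limsup_{|x|\to\infty}|\nabla U|$ and normalise $U\ge0$.
* **(Λ)** $\Lambda$ is nondecreasing and nonconstant, with $\Lambda_-:=\inf\Lambda>0$ and $\Lambda_+:=\sup\Lambda<\infty$.

Condition (U) is (H3) of [EY2]. Condition (Λ) is weaker than their (H1)–(H2), since it requires no symmetry or regularity. It implies
$$u/\Lambda(u)\le u/\Lambda(0),\quad\text{with strict inequality on a half-line.}\tag{1}$$
We write $\|\cdot\|$ for the total variation norm, $B_R$ for the closed ball, and $\langle x\rangle=(1+|x|^2)^{1/2}$.

### Previous results

*Bounded velocities.* Exponential convergence for uniform kernels is proved in [CRS, MW, EY1]. Fétique [F] allows other kernels, but needs a strong bias and needs a single tumble to be able to turn an outgoing particle inward. Theorem 1.1 of [EY2] treats $d=2$, with a turning angle whose density is decreasing and bounded below near $0$. Remark 1.2 there conjectures the extension to higher dimensions.

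*Unbounded velocities.* Let
$$K(v,dv')=\mathcal M(v')\,dv',\qquad \mathcal M(v)=\mathcal M(0)e^{-|v|^\gamma/\gamma},\qquad \gamma>0,\qquad a:=\frac{\gamma}{1+\gamma}.\tag{2}$$
Theorem 1.3 of [EY2] gives the rate $t^{-1}$ for $\gamma=2$, assuming also that $U D^2U$ is bounded.

The best result I know is due to Bouin, Evans and Ziviani [BEZ, Theorem 1.2], for the particular signal $U=\langle x\rangle$. They prove an upper bound $e^{-\lambda t^a}$, with no lower bound. (The value $\lambda=a^{-a}$ printed in their preprint cannot hold for small $\chi$, by Theorem 2 below. I read their result as holding for some $\lambda>0$.)

They also bound the stationary spatial density between two stretched exponentials with different constants. For $\Lambda=1+\chi\operatorname{sgn}$ they postulate its precise order on numerical evidence [BEZ, Hypothesis 1.3].

### New results

Let $\omega$ be the uniform probability on $\mathbb S^{d-1}$. A kernel on the sphere is *isotropic* if it commutes with $O(d)$, that is, if it is determined by the law of the turning angle. Speeds other than $1$ are covered by rescaling $x$.

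**Theorem 1.** *Let $\mathcal V=\mathbb S^{d-1}$, and let $\Lambda$ be nonconstant on $(-m_-,m_-)$.*

*(a) Suppose that $K^n(v,\cdot)\ge\beta\omega$ for some $n\ge1$, $\beta>0$ and all $v$, and that the invariant law of $K$ has mean zero. Then there is a unique stationary probability $f_\infty$. For every small $\kappa>0$ there are $C,\sigma>0$ such that, for all $f_0$,*
$$\int e^{\kappa U}\,d|f_t-f_\infty|\le Ce^{-\sigma t}\int e^{\kappa U}\,d|f_0-f_\infty|.$$

*(b) If $d\ge2$ and $K$ is isotropic, this conclusion holds if and only if some $K^n(v,\cdot)$ is not singular with respect to $\omega$. For $d\ge3$, it holds if and only if the turning angle lies in $(0,\pi)$ with positive probability.*

This proves the conjectured extension in every dimension $d\ge2$. For $d\geq 3$ it even covers tumbling by one fixed small angle.

For the kernel (2), let $V\sim\mathcal M$ have first coordinate $V^{(1)}$, and put
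$$\nu=\frac{\Lambda_+^a}{a},\qquad w(m)=-\frac{\mathbb E[V^{(1)}/\Lambda(mV^{(1)})]}{\mathbb E[1/\Lambda(mV^{(1)})]}\quad(m>0).$$
Here $w(m)$ is the drift speed in a constant gradient of size $m$. It is positive by (1) and continuous by dominated convergence. Define
$$w_-=\min_{m\in[m_-,m_+]}\frac{m\,w(m)}{m_+},\qquad w_+=\max_{m\in[m_-,m_+]}w(m),\qquad c_\pm=\nu w_\pm^a .$$

**Theorem 2.** *Let $d\ge1$ and let $K$ be given by (2). There is a unique stationary probability $f_\infty$, and the following hold.*

*(a) Let $0<\eta<1$ and $W=\exp\big(\eta(\nu|x|^a+|v|^\gamma/\gamma)\big)$. For $0<c<\eta c_-$ there is $C$ such that, for all $f_0$ and $t\geq0$,*
$$\|f_t-f_\infty\|\le Ce^{-ct^a}\int W\,df_0 .$$
*No such estimate holds for $c>\eta c_+$.*

*(b) For every bounded, compactly supported density $f_0$, as $t\to\infty$,*
$$\exp\big(-(c_+^{1+\gamma}c_-^{-\gamma}+o(1))t^a\big)\le\|f_t-f_\infty\|\le\exp\big(-(c_--o(1))t^a\big).$$
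*In particular, if $|\nabla U|\to m$ at infinity, then*
$$\lim_{t\to\infty}t^{-a}\log\|f_t-f_\infty\|=-\tfrac1a\big(\Lambda_+w(m)\big)^a .$$

For $\Lambda=1+\chi\operatorname{sgn}$ one has $w\equiv\chi\,\mathbb E|V^{(1)}|$. With the Maxwellian kernel and $U=\langle x\rangle$ we therefore get, in every dimension,
$$\|f_t-f_\infty\|=\exp\Big(-\big(\tfrac32+o(1)\big)\big(\chi(1+\chi)\sqrt{2/\pi}\;t\big)^{2/3}\Big).$$

**Theorem 3.** *Let $K$ be given by (2), $U=\langle x\rangle$, and $\Lambda=1+\chi\operatorname{sgn}$ with $0<\chi<1$. Put $\bar\Lambda=\int\Lambda(x\cdot v)\,df_\infty$. As $|x|\to\infty$, the spatial density of $f_\infty$ satisfies*
$$\rho(x)\sim\frac{\bar\Lambda\,\mathcal M(0)}{\chi\,\mathbb E|V^{(1)}|}\sqrt{\frac{2\pi}{1+\gamma}}\,(1+\chi)^{\frac{d-\gamma/2}{1+\gamma}}\;|x|^{\frac1{1+\gamma}-a(d-\frac12)}\,e^{-\nu|x|^a}.$$

This proves the density estimate postulated in [BEZ, Hypothesis 1.3], with the power their numerics suggest, and strengthens it to an asymptotic equivalence. That hypothesis also contains a condition on second velocity moments, which is not addressed here.

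*Methods.* The upper bound in Theorem 2 uses stretched exponential test functions (compare [DFMS]), Nummelin's splitting [N], and the Banach algebra method of renewal theory [CNW]. General lower bound criteria such as [BM] compare the tails of $f_t$ and $f_\infty$. We use instead a renewal identity at a suitably chosen time. Theorem 3 is a "single big jump" result in the spirit of [BK, AFK], and its first step uses a test function of the type used in [BG].

## 2. The process

Let $(Y_0,V_0)\sim f_0$, let $(V_k)$ be a Markov chain with kernel $K$, and let $(E_k)$ be independent standard exponential variables. Set $T_0=0$ and define
$$\int_0^{\tau_k}\Lambda\big(V_k\cdot\nabla U(Y_k+sV_k)\big)ds=E_k,\qquad Y_{k+1}=Y_k+\tau_kV_k,\qquad T_{k+1}=T_k+\tau_k .$$
Thus $E_k/\Lambda_+\le\tau_k\le E_k/\Lambda_-$. For $T_k\le t<T_{k+1}$ put $X_t=Y_k+(t-T_k)V_k$ and $Z_t=(X_t,V_k)$. Then $Z$ is Markov with generator $L$ and semigroup $P_t$, and $f_t=f_0P_t$.

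Condition on the velocities and keep only the event of exactly $N$ tumbles before time $T$. For $\varphi\ge0$ this gives
$$P_T\varphi(x,v)\ge\Lambda_-^Ne^{-\Lambda_+T}\,\mathbb E\int_{s_k\ge0,\ s_0+\dots+s_N=T}\varphi\Big(x+\sum_{k=0}^Ns_kV_k,\;V_N\Big)\,ds,\tag{3}$$
where $ds$ is Lebesgue measure in any $N$ of the coordinates.

## 3. Proof of Theorem 1

### Minorisation

We produce a spatial density by varying the run times, so no regularity of $K$ is needed.

Choose small caps $O_0,\dots,O_d$ around the vertices of a regular simplex inscribed in the sphere. There is $\delta>0$ such that $\operatorname{conv}(u_0,\dots,u_d)\supset B_\delta$ whenever $u_i\in O_i$. Let $N=(d+2)n$, and let $\mathcal A$ be the event that $u_i:=V_{(i+1)n}\in O_i$ for $0\le i\le d$. The Markov property gives $\mathbb P(\mathcal A,\,V_N\in\cdot)\ge c\,\omega$, with $c>0$ independent of $V_0$.

Let $|x|\le R$ and $(T-1)\delta\ge2R+1$, and fix velocities in $\mathcal A$. In (3), restrict each of the $N-d$ times other than the $s_{(i+1)n}$ to $[0,1/N]$. These runs have total duration $s'\le1$, hence total displacement at most $1$.

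The remaining $d+1$ times range over a simplex. The map $\sum_i s_{(i+1)n}u_i$ sends it affinely and bijectively onto $(T-s')\operatorname{conv}(u_i)\supset B_{2R+1}$, with Jacobian $|\det(u_i-u_0)_{i\geq 1}|\le2^d$. So the integral in (3) is at least $N^{d-N}2^{-d}\int_{B_R}\varphi(y,V_N)\,dy$. Hence, for some $c_{R,T}>0$,
$$P_T(z,\cdot)\ge c_{R,T}\,\mathrm{Leb}|_{B_R}\otimes\omega\qquad(z\in B_R\times\mathbb S^{d-1}).\tag{4}$$

### Lyapunov function

Choose $u_*$ with $0<|u_*|<m_-$ and $\Lambda(u_*)\ne\Lambda(0)$. On the open half-line beyond $u_*$, the function $u/\Lambda(0)-u/\Lambda(u)$ is bounded below by a positive constant. So there is a smooth $g\ge0$, positive on that half-line, with
$$h(u):=u/\Lambda(0)-g(u)\ge u/\Lambda(u)\qquad(u\in\mathbb R).$$
The invariant law $\varpi$ of $K$ is centred and satisfies $\varpi\ge\beta\omega$. Therefore the continuous function $\bar h(p)=\int h(p\cdot v)\,\varpi(dv)$ is negative for $|p|>|u_*|$.

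Doeblin's estimate $\|K^j(v,\cdot)-\varpi\|\le2(1-\beta)^{\lfloor j/n\rfloor}$ shows that
$$G(p,v)=\sum_{j\ge0}\Big(\int h(p\cdot v')K^j(v,dv')-\bar h(p)\Big)$$
is $C^1$ in $p$, with $G$ and $\nabla_pG$ bounded for bounded $p$. It solves $KG-G=\bar h(p)-h(p\cdot v)$.

Put $\Phi=U+G(\nabla U,v)$ and $u=v\cdot\nabla U$. Then
$$L\Phi=u-\Lambda(u)h(u)+\Lambda(u)\bar h(\nabla U)+v\cdot D^2U\,\nabla_pG .$$
Since $u\le\Lambda(u)h(u)$ and $D^2U\to0$, this is at most a negative constant for large $|x|$.

As $G$ is bounded, $Le^{\kappa\Phi}\le(\kappa L\Phi+C\kappa^2)e^{\kappa\Phi}$ for $0<\kappa\le1$. For small $\kappa$, the function $F=e^{\kappa\Phi}\asymp e^{\kappa U}$ thus satisfies $LF\le\epsilon(D-F)$ for some $\epsilon,D>0$. Speeds are bounded, so Dynkin's formula applies and gives
$$P_tF\le e^{-\epsilon t}F+D(1-e^{-\epsilon t}).\tag{5}$$

We use Harris's theorem in the form of [HM]. Suppose that $PF\le\lambda F+b$ with $\lambda<1$, and that the measures $P(z,\cdot)$ have a common nonzero minorant on $\{F\le r\}$ for some $r>2b/(1-\lambda)$. Then $P$ has a unique invariant probability, which integrates $F$, and $P$ strictly contracts differences of probabilities in a norm equivalent to $\int(1+F)\,d|\cdot|$.

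Apply this to $P_T$ with $r=3D$, using (4) and (5). The invariant law is stationary for all $P_t$ by uniqueness, and (5) handles intermediate times. This proves (a).

### Isotropic kernels

Suppose $K^n(v,\cdot)$ is not singular. By isotropy, $K^n(v,dv')\ge j(v\cdot v')\,\omega(dv')$ for some $0\le j\le1$ that is not almost everywhere zero. Then $K^{2n}$ dominates the kernel with density $\int j(v\cdot u)j(u\cdot v')\,\omega(du)$.

This density is continuous, because rotations act continuously on $L^2(\omega)$. It is a positive constant on the diagonal, so it is bounded below near the diagonal. Chaining along great circles gives $K^{n'}(v,\cdot)\ge\beta\omega$ for some $n'$ and $\beta>0$. Also $\omega K=\omega$, so (a) applies.

Conversely, suppose that all $K^n(v,\cdot)$, $n\geq0$, are carried by one $\omega$-null set $A$. For $O\in O(d)$, a particle started with velocity $Ov$ keeps its velocity in $OA$. If all Dirac initial data converged in total variation to one limit, its velocity marginal would give mass $1$ to every $OA$. Averaging over $O$ gives $\omega(A)=1$, a contradiction.

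Finally let $d\ge3$. After two turns by angles $\theta,\theta'$, the cosine of the total angle is $\cos\theta\cos\theta'+S\sin\theta\sin\theta'$. Here $S$ is a coordinate of an independent uniform point of $\mathbb S^{d-2}$, so it has a density. Hence $K^2$ is not singular if $\mathbb P(0<\theta<\pi)>0$. Otherwise the velocity stays in $\{v,-v\}$. ∎

## 4. The upper bound in Theorem 2

From now on $K$ is given by (2).

### One run

Let $\tau$ be the duration of a run from $(x,v)$ with exponential variable $E$, and let $\Delta=U(x+\tau v)-U(x)$.

**Lemma 4.** *(i) For every $q>m_+/\Lambda_+$ there is $C$ such that $\Delta\le qE|v|+C(1+E)$ for all $x,v,E$.*

*(ii) Let $v=V\sim\mathcal M$ be independent of $E$. Then*
$$\limsup_{|x|\to\infty}\mathbb E[\Delta+b\tau]<0\quad\text{if }b<m_+w_-,$$
$$\liminf_{|x|\to\infty}\mathbb E\big[|x+\tau V|-|x|+b\tau\big]>0\quad\text{if }b>w_+ .$$

*Proof.* (i) Choose $m>m_+$ and $A>0$ with $m/\Lambda(A)\le q$, and choose $R$ with $|\nabla U|\le m$ outside $B_R$. Outside $B_R$, the quantity $u=v\cdot\nabla U$ satisfies
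$$u\le(q|v|+A/\Lambda_-)\,\Lambda(u),$$
as one sees by separating $u\ge A$ from $u<A$. Integrate this along the part of the run outside $B_R$. The part inside $B_R$ contributes at most $2R\|\nabla U\|_\infty$ to $\Delta$.

(ii) By compactness it suffices to consider sequences $|x|\to\infty$ with $x/|x|\to e$ and $\nabla U(x)\to p$, where $|p|\in[m_-,m_+]$. Then $\nabla U(x+\cdot)\to p$ locally uniformly. Almost surely $p\cdot V$ is a continuity point of $\Lambda$, and so
$$\tau\to\tau_\infty:=E/\Lambda(p\cdot V),\qquad\Delta\to\tau_\infty\,p\cdot V,\qquad|x+\tau V|-|x|\to\tau_\infty\,e\cdot V .\tag{6}$$
All three quantities are dominated by $CE(1+|V|)$. By symmetry, $\mathbb E[\tau_\infty V]=-w(|p|)\frac p{|p|}\mathbb E\tau_\infty$. The two expectations therefore tend to
$$\big(b-|p|w(|p|)\big)\mathbb E\tau_\infty\quad\text{and}\quad\big(b-w(|p|)\,e\cdot p/|p|\big)\mathbb E\tau_\infty .$$
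Since $\mathbb E\tau_\infty\ge1/\Lambda_+$, the claim follows. ∎

Fix $\eta\in(0,1)$ and $0<c<\eta c_-$. Choose $0<\theta<\eta\nu m_+^{-a}$ and $0<b<m_+w_-$ with $\theta b^a>c$. Then choose $q>m_+/\Lambda_+$ with $a\theta q^a\le\eta$.

Put $\xi=\Delta+b\tau$. Young's inequality gives $(E|v|)^a\le a(E+|v|^\gamma/\gamma)$. With Lemma 4(i) and the subadditivity of $y\mapsto y^a$, we obtain
$$\theta\xi_+^a\le\eta(E+|v|^\gamma/\gamma)+C(1+E)^a.\tag{7}$$
Since $\limsup U(x)/|x|\le m_+$, we also have
$$\theta U(x)^a\le\eta\nu|x|^a+C.\tag{8}$$
When $v\sim\mathcal M$, (7) and Lemma 4(ii) give $\epsilon_0,R_0>0$ such that
$$\sup_x\mathbb E\big[\xi^2e^{\theta\xi_+^a}\big]<\infty,\qquad\mathbb E\xi\le-\epsilon_0\quad\text{for }|x|>R_0 .\tag{9}$$

### Regeneration

Fix any $R\ge R_0+1$. Let $\mathcal C=B_R\times B_R$, and let $\mu$ be the uniform probability on $\mathcal C$.

Apply (3) with $T=1$, $N=2$ and $s_0,s_2\le1/3$. For $x,v,V_2\in B_R$, integration over $V_1$ gives the final position a density at least $\min_{B_{8R}}\mathcal M$ on $B_R$. So for some $\beta\in(0,1)$ the kernel
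$$\tilde P(z,\cdot)=P_1(z,\cdot)-\beta\mathbf 1_{\mathcal C}(z)\,\mu$$
is nonnegative. Put $\phi_n=\tilde P^n1$.

We can realise the chain $(Z_i)_{i\in\mathbb N}$ by tossing a coin with success probability $\beta$ at each visit to $\mathcal C$. The next state is drawn from $\mu$ after a success, and from $\tilde P(z,\cdot)/(1-\beta)$ after a failure. Then $\phi_n(z)$ is the probability of no success at times $0,\dots,n-1$.

**Lemma 5.** *There is $c'>c$ such that $\phi_n\le CWe^{-c'n^a}$ for all $n$.*

*Proof.* Fix $\delta>0$ with $c':=\theta b^a(1-\delta/\beta)>c$. For $k\ge1$ and a large constant $y_*$, put
$$y_k=y_*+U(Y_k)+bT_k,\qquad I_k=\mathbf 1\{|Y_k|\le R_0,\ |V_k|\le1,\ E_k>\Lambda_+\},$$
$$S_k=\exp\Big(\theta y_k^a-\delta\sum_{1\le j<k}I_j\Big).$$
We claim that $S_k$ is a supermartingale for $\mathcal F_k=\sigma(Y_0,V_j,E_j:j<k)$.

Write $y_{k+1}=y_k+\xi$ and $\kappa=\theta ay_k^{a-1}\le\theta ay_*^{a-1}$. Concavity gives $\theta(y_{k+1}^a-y_k^a)\le\min(\kappa\xi,\theta\xi_+^a)$. Taylor's formula, applied separately for the two signs of $\xi$, then gives
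$$e^{\theta(y_{k+1}^a-y_k^a)}\le1+\kappa\xi+\tfrac12\kappa^2\xi^2e^{\theta\xi_+^a}.$$
Let $p_0=e^{-\Lambda_+}\mathbb P(|V|\le1)$. By (9),
$$\mathbb E[S_{k+1}/S_k\mid\mathcal F_k]\le\begin{cases}1-\epsilon_0\kappa+C\kappa^2,&|Y_k|>R_0,\\ 1-p_0(1-e^{-\delta})+C(\kappa+\kappa^2),&|Y_k|\le R_0.\end{cases}$$
Both bounds are at most $1$ if $y_*$ is large, which proves the claim. Moreover $\mathbb E_zS_1\le CW(z)$ by (7) and (8).

Let $N_n=\#\{0\le i<n:Z_i\in\mathcal C\}$. A run with $I_k=1$ lasts longer than $1$, so it contains the integer time $\lceil T_k\rceil$, and $Z$ is in $\mathcal C$ at that time. Hence $N_n\ge\sum_{k\geq1:\,T_k\le n-1}I_k$. Stopping $S$ at the first $k$ with $T_k>n-1$ yields
$$\mathbb E_ze^{-\delta N_n}\le CW(z)\,e^{-\theta b^a(n-1)^a}.$$
For any integer $J\geq1$,
$$\phi_n(z)\le\mathbb P_z(N_n<J)+(1-\beta)^J\le e^{\delta J}\,\mathbb E_ze^{-\delta N_n}+e^{-\beta J}.$$
Take $J=\lceil\theta b^an^a/\beta\rceil$. ∎

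### Convergence

Let $\mathfrak A$ be the Banach algebra of series $\sum g_n\zeta^n$ with norm $\sum|g_n|e^{cn^a}$. It is generated by $\zeta$, whose spectral radius is $1$. Its characters are therefore the evaluations on the closed unit disc. By Gelfand's theorem, an element with no zero in that disc is invertible. Measure-valued series, with the analogous norm, form a Banach module over $\mathfrak A$.

Assume $\int W\,df_0<\infty$. Put
$$\mathsf A=\sum_n\zeta^nf_0\tilde P^n,\qquad\mathsf B=\sum_n\zeta^n\mu\tilde P^n,$$
and let $A,B$ be the scalar series of their total masses. By Lemma 5, $\mathsf B$ has finite norm and $\mathsf A$ has norm at most $C\int W\,df_0$.

We have $(1-\zeta)B=1-\sum_{n\ge1}p_n\zeta^n$, where the numbers $p_n=\mu(\phi_{n-1}-\phi_n)\ge0$ sum to $1$ and $p_1=\beta>0$. So $B(\zeta)\ne0$ for $|\zeta|\le1$, $\zeta\ne1$. Also $B(1)\ge1$. Thus $1/B\in\mathfrak A$.

Let $\mathsf F=\sum\zeta^nf_n$ for $|\zeta|<1$. The recursion $f_{n+1}=f_n\tilde P+\beta f_n(\mathcal C)\mu$ gives $\mathsf F=\mathsf A+e(\zeta)\mathsf B$ for a scalar series $e$. Taking masses gives $(1-\zeta)^{-1}=A+eB$. Eliminating $e$,
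$$(1-\zeta)\mathsf F=(1-\zeta)\mathsf A+\big(1-(1-\zeta)A\big)\,\mathsf B/B .$$
Consequently $\sum_{n\ge1}e^{cn^a}\|f_n-f_{n-1}\|\le C\int W\,df_0$. The limit of $f_n$ is the value of the right side at $\zeta=1$, namely
$$f_\infty:=\mathsf B(1)/B(1)\ \ge\ \mu/B(1).\tag{10}$$
It does not depend on $f_0$, and the estimate in Theorem 2(a) follows at integer times.

All Dirac data converge to $f_\infty$, hence so do all probability data, by dominated convergence. So $f_\infty$ is the only $P_1$-invariant probability. Since $f_\infty P_t$ is $P_1$-invariant, $f_\infty$ is stationary. Finally, $\|f_t-f_\infty\|$ is nonincreasing, which gives the estimate for all $t$. Letting $\eta\uparrow1$ gives the upper bound in (b).

## 5. The lower bounds in Theorem 2

**Lemma 6.** *Let $b>w_+$ and $\epsilon>0$. Start from $\delta_y\otimes\mathcal M$ with $|y|\ge(b+3\epsilon)n$. Then $\inf_{t\le n}|X_t|\ge\epsilon n$ with probability tending to $1$ as $n\to\infty$, uniformly in $y$.*

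*Proof.* Write the Doob decomposition $|Y_k|+bT_k=|y|+M_k+A_k$. The increments of the martingale $M$ have uniformly bounded second moments. By Lemma 4(ii), there is $R_1$ such that $A_{k+1}\ge A_k$ whenever $|Y_k|\ge R_1$.

Let $J=\lceil2\Lambda_+n\rceil$. By the inequalities of Doob and Chebyshev, with probability $1-O(1/n)$,
$$\max_{k\le J}|M_k|\le\epsilon n,\qquad\max_{k<J}\tau_k|V_k|\le\epsilon n,\qquad T_J>n .$$
On this event, and for $2\epsilon n\ge R_1$, induction gives $A_k\ge0$ and $|Y_k|\ge2\epsilon n$ for every $k$ with $T_k\le n$. The bound on the run lengths finishes the proof. ∎

Take $|y|=(b+3\epsilon)n$ in Lemma 6. Then $\|f_n-f_\infty\|\to2$, while $\int W\,df_0\le Ce^{\eta\nu(b+3\epsilon)^an^a}$. Letting $b\downarrow w_+$ and $\epsilon\downarrow0$ proves the last assertion of Theorem 2(a).

Now let $f_0$ be as in (b). Take $R$ in Section 4 so large that $f_0\le C\mu$. Put $Q(n)=\int\phi_n\,df_\infty$, which is nonincreasing in $n$.

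**Lemma 7.** *$Q(n)\ge\exp(-(c_++o(1))n^a)$.*

*Proof.* By stationarity and (10),
$$Q(n)\ge\mathbb P_{f_\infty}(Z_1,\dots,Z_n\notin\mathcal C)\ge B(1)^{-1}\,\mathbb P_\mu\big(|X_t|>R\text{ for }1\le t\le n\big).$$
With $b,\epsilon$ as in Lemma 6, put $r=(b+3\epsilon)n+2R$. The event
$$E_0\le\Lambda_-/2,\qquad|V_1|\ge(\Lambda_+r)^{1-a},\qquad E_1\ge(\Lambda_+r)^a$$
has probability $\exp\big(-(1+1/\gamma+o(1))(\Lambda_+r)^a\big)=\exp(-(\nu+o(1))r^a)$.

On this event $T_1\le1/2$, $|Y_1|\le2R$, and the next run has length at least $r$. So $|Y_2|\ge(b+3\epsilon)n$. For large $n$ we also have $|X_t|\ge|V_1|/2-2R>R$ whenever $1\le t\le T_2$. Apply Lemma 6 at time $T_2$, then let $b\downarrow w_+$ and $\epsilon\downarrow0$. ∎

It remains to turn this into a lower bound on $D_j:=\|f_j-f_\infty\|$ at every large time.

**A renewal identity.** The measures $g_j=f_j-f_\infty$ satisfy $g_j=g_{j-1}\tilde P+\beta g_{j-1}(\mathcal C)\mu$. Test this against $\phi_{n-j}$ and sum over $1\le j\le l$, where $l\le n$:
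$$g_l(\phi_{n-l})=f_0(\phi_n)-Q(n)+\beta\sum_{j=1}^lg_{j-1}(\mathcal C)\,\mu(\phi_{n-j}).$$
Since $0\le\phi_n\le\phi_{n-1}\le1$ and $f_0\le C\mu$, it follows that
$$D_l\ge Q(n)-C\mu(\phi_{n-1})-\sum_{j=1}^lD_{j-1}\,\mu(\phi_{n-j}).\tag{11}$$
Stationarity of $f_\infty$ also gives
$$\beta f_\infty(\mathcal C)\,\mu(\phi_j)=Q(j)-Q(j+1),\tag{12}$$
and $f_\infty(\mathcal C)>0$ by (10).

**Choice of $n$.** Fix $0<c<c'<c_-$ and $c''>c_+$. We already know that $D_j\le Ce^{-c'j^a}$. For a large integer $t$, set
$$\kappa=ct^{a-1},\qquad n=\min\{j:\ Q(j)e^{\kappa j}\ge2\}.$$
By Lemma 7, $Q(j)\ge2e^{-c''j^a}$ for large $j$. Since $Q\le1$ and $1/(1-a)=1+\gamma$, we get
$$(\log2)/\kappa\le n\le\big\lceil(c''/c)^{1+\gamma}t\big\rceil .\tag{13}$$
Minimality of $n$ gives $Q(n-j)\le e^{\kappa j}Q(n)$ for $1\le j\le n$. By (12),
$$\mu(\phi_{n-j})\le C\big(Q(n-j)-Q(n)\big)\le C(e^{\kappa j}-1)Q(n).$$

**Conclusion.** Insert this in (11) with $l=\min(n,t)$:
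$$D_l\ge Q(n)\Big(1-C\sum_{j=1}^te^{-c'(j-1)^a}(e^{\kappa j}-1)\Big).$$
For $j\le t$ we have $\kappa j\le cj^a$. Since $c<c'$ and $\kappa\to0$, the sum tends to $0$ as $t\to\infty$, by dominated convergence. So for large $t$,
$$D_l\ge Q(n)/2\ge e^{-\kappa n}.$$
If $n\le t$, this gives $D_n\ge e^{-cn^a}$. That contradicts $D_n\le Ce^{-c'n^a}$ for large $t$, because $n\to\infty$ by (13). Hence $l=t$, and (13) gives
$$D_t\ge\exp\big(-c(c''/c)^{1+\gamma}t^a-\kappa\big).$$
Let $c\uparrow c_-$ and $c''\downarrow c_+$, and use monotonicity for non-integer times. This completes the proof of Theorem 2. ∎

## 6. Proof of Theorem 3

Here the tumbling rate is $\Lambda_+=1+\chi$ while $|X_t|$ increases, and $\Lambda_-=1-\chi$ while it decreases.

### Preliminaries

Let
$$H(r)=\mathbb P(E|V|/\Lambda_+>r)=\mathbb E\,e^{-\Lambda_+r/|V|}.$$
Substitute $|V|=(\Lambda_+r)^{1-a}s$ and apply Laplace's method at $s=1$. This gives
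$$H(r)\sim|\mathbb S^{d-1}|\,\mathcal M(0)\sqrt{\tfrac{2\pi}{1+\gamma}}\,(\Lambda_+r)^{\frac{d-\gamma/2}{1+\gamma}}e^{-\nu r^a},\qquad|H'(r)|\sim\Lambda_+^ar^{a-1}H(r).\tag{14}$$
In particular $H(r+u)/H(r)\to1$ for fixed $u$. Since $r^a-(r-u)^a\le au^a$ for $0\le u\le r/2$, there is also an integrable function $\Gamma$ on $(0,\infty)$ with
$$H(r-u)H(u)\le\Gamma(u)H(r)\qquad(0\le u\le r/2).\tag{15}$$
Put $g(r)=H(r)/\big(|\mathbb S^{d-1}|(1+r)^{d-1}\big)$ and $w=\chi\mathbb E|V^{(1)}|$. By (14), we must show that $\rho(x)/g(|x|)\to\bar\Lambda/w$.

Let $\Theta$ be the spatial marginal of $\Lambda(x\cdot v)f_\infty$. It has mass $\bar\Lambda$, and it is radial because $f_\infty$ is unique. Duhamel's formula gives $f_\infty=\int_0^\infty(\Theta\otimes\mathcal M)\mathcal T_t\,dt$, where $\mathcal T_t$ is free transport killed at the tumbling rate. In polar coordinates, this shows that both marginals have densities:
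$$\rho(x)=\int j(y,x)\,\Theta(dy),\qquad\Theta(x)=\int k(y,x)\,\Theta(dy),\tag{16}$$
where
$$j(y,x)=\frac{\mathcal M(0)}{|x-y|^{d-1}}\int_0^\infty s^{d-2}e^{-s^\gamma/\gamma-\ell(y,x)/s}\,ds,\qquad k(y,x)=\Lambda(x\cdot(x-y))\,j(y,x).$$
Here $\ell(y,x)$ is the length of the segment from $y$ to $x$, weighted by $\Lambda_+$ on its outgoing part and by $\Lambda_-$ on its incoming part. We use (16) as the pointwise definition of the densities. The kernel $k$ is the transition density between successive tumble positions, and $\Theta$ is invariant for it.

Replacing $\ell$ by $\Lambda_-|x-y|$ gives a common bound $j,k\le k_0(x-y)$. The function $k_0$ decays faster than any power. Near $0$ it is $O(|x|^{1-d})$ if $d\ge2$, and logarithmic if $d=1$. So $\langle x\rangle^{d+1}k_0\in L^1\cap L^p$ for some $p>1$. By Young's convolution inequality, for some $n_0$,
$$k_0^{*n_0}(x)\le C\langle x\rangle^{-d-1}.\tag{17}$$

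Let $\xi_s$ be the change of radius during a run started at radius $s$ with velocity $V\sim\mathcal M$. Gaining radius $u>0$ requires outgoing length at least $u$, so
$$\mathbb P(\xi_s>u)\le H(u),\qquad|\xi_s|\le E|V|/\Lambda_- .\tag{18}$$
By (6), $\xi_s$ converges in law to $\xi:=EV^{(1)}/\Lambda(V^{(1)})$ as $s\to\infty$. We have $\mathbb E\xi=-w\bar\tau$, where $\bar\tau=\mathbb E[1/\Lambda(V^{(1)})]$.

### Step 1: a bound on shells

We show that
$$\Theta(\{r\le|x|\le r+1\})\le CH(r)\qquad(r\geq0).\tag{19}$$
For a large constant $A$, let $\Phi(y)=\int_{\max(y,A)}^\infty H$ and $D(s,y)=\mathbb E\Phi(y-\xi_s)-\Phi(y)$. If $y\le A$, then $D\le0$. If $y\ge A$, then
$$\frac{D(s,y)}{H(y)}=\int_0^{y-A}\frac{H(y-u)}{H(y)}\mathbb P(\xi_s>u)\,du-\int_0^\infty\frac{H(y+u)}{H(y)}\mathbb P(\xi_s<-u)\,du .$$
By (15) and (18), the first integral is bounded, and its part with $u>y/2$ is at most $\int_A^\infty\Gamma$. As $s,y\to\infty$, dominated convergence shows that the integral of the first integrand over $[0,y/2]$ tends to $\mathbb E\xi_+$, and that the second integral tends to $\mathbb E\xi_-$.

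Since $\mathbb E\xi<0$, we can fix $A$ and $\epsilon>0$ such that $D(s,y)\le-\epsilon H(y)$ for all $s,y\ge A$. Also $D(s,y)\le CH(y)$ for all $s$ and all $y\ge A$.

Invariance of $\Theta$ gives $\int D(|x|,r-|x|)\,\Theta(dx)=0$. For $r\ge2A+1$ this implies
$$\epsilon H(A+1)\,\Theta(\{r-A-1\le|x|\le r-A\})\le CH(r-A),$$
which proves (19).

### Step 2: a pointwise bound

Let $|y|<r$. The ray from $y$ in direction $e$ meets the sphere of radius $r$ once. Let $c_e$ be the cosine of its angle with the normal there, and let $L_e$ be the length of its outgoing part up to that point. The radius is convex along the ray, so $u:=r-|y|\le c_eL_e\le L_e$. For $u\ge1$, polar coordinates around $y$ and (14) give
$$\int_{|x|=r}k(y,x)\,dS(x)\le\int\frac{|H'(L_e)|}{c_e}\,\omega(de)\le\frac1u\sup_{L\ge u}L|H'(L)|\le Cu^{a-1}H(u).$$
Integrate in $y$, using radial symmetry, (19) and (15). For every $A\ge1$ we obtain
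$$\int_{|y|<|x|-A}k(y,x)\,\Theta(dy)\le CA^{a-1}g(|x|),\tag{20}$$
with $C$ independent of $A$. The same bound holds for $j\le k/\Lambda_-$.

Put $\Psi(x)=\Theta(x)/g(|x|)$. By (19) and radial symmetry, $\Psi$ has uniformly bounded integrals over unit balls. Since $g(|y|)\le Cg(|x|)$ for $|y|\ge|x|-1$, (16) and (20) give $\Psi\le C+Ck_0*\Psi$. Iterating $n_0$ times and using (17) shows that $\Psi$ is bounded.

### Step 3: limits at infinity are constant

Let $x_n=r_ne_1$ with $r_n\to\infty$. Along a subsequence, $\Psi(x_n+\cdot)$ converges weak-$*$ in $L^\infty$ to some $\Psi_\infty$. Let $k_\infty$ be the density of $EV/\Lambda(V^{(1)})$.

For fixed $x$ and $A$, as functions of $y$,
$$k(x_n+y,x_n+x)\,\frac{g(|x_n+y|)}{g(|x_n+x|)}\,\mathbf 1_{|x_n+y|\ge|x_n+x|-A}\longrightarrow k_\infty(x-y)\,\mathbf 1_{y^{(1)}\ge x^{(1)}-A}.$$
The convergence holds almost everywhere. It holds in $L^1$ too, because the left side is at most $C_Ak_0(x-y)$. Use (16) and (20), and let $n\to\infty$ and then $A\to\infty$. We find
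$$\Psi(x_n+x)\to(k_\infty*\Psi_\infty)(x)\quad\text{for every }x.$$
Hence $\Psi_\infty=k_\infty*\Psi_\infty$ almost everywhere, and the right side is continuous.

By the Choquet–Deny theorem [CD], a bounded continuous function fixed by convolution with a probability of full support is constant. So $\Psi(x_n+x)$ tends to a constant $\Psi_0$ for every $x$. The same passage to the limit with $j$ in place of $k$ gives
$$\frac{\rho(x_n)}{g(r_n)}\to\Psi_0\int\frac{k_\infty(y)}{\Lambda(y^{(1)})}\,dy=\Psi_0\bar\tau .\tag{21}$$

### Step 4: the constant

Let $q(s)=|\mathbb S^{d-1}|s^{d-1}\Theta(se_1)$. Then $q\le CH$, and $q(r_n+u)/H(r_n)\to\Psi_0$ for each $u$. Since $\Theta$ is invariant, the flows in the two directions across the sphere of radius $r$ balance:
$$\int_0^\infty q(r+u)\mathbb P(\xi_{r+u}\le-u)\,du=\int_0^{r/2}q(r-u)\mathbb P(\xi_{r-u}>u)\,du+\int_0^{r/2}q(s)\mathbb P(\xi_s>r-s)\,ds .$$
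A run from radius $s$ that is longer than $r+s$ ends outside $B_r$. With (18), this gives $H(r+s)\le\mathbb P(\xi_s>r-s)\le H(r-s)$. So this probability is equivalent to $H(r)$ for fixed $s$.

Take $r=r_n$ and divide by $H(r_n)$. Dominated convergence, justified by (15) and (18), gives
$$\Psi_0\,\mathbb E\xi_-=\Psi_0\,\mathbb E\xi_++\bar\Lambda .$$
Thus $\Psi_0\bar\tau=\bar\Lambda/w$, whatever the subsequence. By (21), $\rho(x)/g(|x|)\to\bar\Lambda/w$. ∎
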